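# A short proof that CSPs over semilattice block Mal'tsev algebras are tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov proved that the constraint satisfaction problem over a finite semilattice block Mal'tsev algebra is solvable in polynomial time. We give an elementary proof consisting of one exchange lemma and a recursive pruning algorithm. The only outside result used is the Bulatov–Dalmau algorithm for Mal'tsev constraints. The proof needs no tame congruence theory, no reduction to algebras with a neutral element, and no part of either proof of the CSP dichotomy theorem.

## 1. Introduction

A finite idempotent algebra $\mathbf A$ is *semilattice block Mal'tsev* (SBM) if it has a binary term operation $\cdot$, a ternary term operation $m$ and a congruence $\sigma$ such that:

* **(A1)** $\cdot$ induces a semilattice operation on $A/\sigma$;
* **(A2)** $ab=a$ and $m(a,b,b)=m(b,b,a)=a$ whenever $a$ and $b$ lie in the same $\sigma$-block.

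The definition in [1] also requires $\mathbf A/\sigma$ to be term equivalent to a semilattice. Like [4], we do not need this.

An instance of $\mathrm{CSP}(\mathbf A)$ consists of a finite set $V$ of variables and a list of *constraints*. A constraint is a subuniverse $R\subseteq A^{I(R)}$, given as a list of tuples. Its *scope* $I(R)$ is a nonempty subset of $V$ of any size. A *solution* is a tuple $s\in A^V$ with $s|_{I(R)}\in R$ for every constraint $R$. (A variable repeated within a scope is eliminated by discarding the tuples that give it different values.)

**Theorem 1 (Bulatov [1]).** *If $\mathbf A$ is an SBM algebra, then $\mathrm{CSP}(\mathbf A)$ is solvable in polynomial time.*

### Previous proofs

Marković and McKenzie treated the cases in which $A/\sigma$ is a chain or a flat semilattice. Maróti [5] treated rooted trees. These results appear in [4].

Bulatov's proof [1] of the general case first applies Maróti's reduction, to make every domain either Mal'tsev or equipped with a neutral element. It then uses tame congruence theory to develop separation of prime intervals, collapsing polynomials and coherent sets. It shows that the subinstances on coherent sets decompose, and it builds a solution by induction along the congruence lattices of the domains.

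The most recent treatment I know is by Marković, Maróti, McKenzie and Prokić [4] (2026). They identify a gap in [1] and repair it in two ways. One repair invokes Zhuk's proof of the dichotomy theorem. The other keeps Maróti's reduction and Bulatov's argument, with modified definitions.

Theorem 1 also follows from the much harder dichotomy theorem of Bulatov [2] and Zhuk [6, 7].

### What is new

The theorem is Bulatov's, and the contribution here is its proof. Three devices replace the machinery described above.

1. Coherent sets are replaced by one set $W_v$ for each variable $v$. It consists of $v$ and the variables whose domain shrinks whichever value $v$ takes. The subinstance on $W_v$ reduces to smaller domains by definition.
2. We prove only that a suitably consistent instance *that has a solution* has one in the top Mal'tsev blocks. The assumed solution does the work of the neutral element, so Maróti's reduction is not needed.
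3. Collapsing polynomials are given by the explicit formula $z\mapsto m(sz,pz,qz)$. No congruence other than $\sigma$ occurs in the proof.

Several general ideas are borrowed. Multiplying an assumed solution by a partial solution in the top blocks is used in the Marković–McKenzie argument for chains [4]. Solving subinstances recursively, and reconciling their solutions by polynomials that collapse coordinates, is Bulatov's plan in [1]. Our Theorem 2 has the same form as Zhuk's reduction to binary absorbing subuniverses [6], with a different consistency hypothesis and a direct proof. We use no result from these papers.

Like [1] and [4], we use the tractability of Mal'tsev constraints.

**Mal'tsev algorithm (Bulatov and Dalmau [3]).** *Let $\mu$ be a ternary operation on a finite set $A$ with $\mu(a,b,b)=\mu(b,b,a)=a$ for all $a,b\in A$. There is a polynomial-time algorithm that decides whether a CSP instance over $A$ has a solution, provided its constraints are listed explicitly and are preserved by $\mu$.*

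## 2. Preliminaries

Fix an SBM algebra $\mathbf A$. Operations act on tuples coordinatewise. We call subuniverses of powers of $\mathbf A$, including the empty set, *closed*. Intersections, direct products and projections of closed sets are closed. By idempotence, so are singletons and $\sigma$-blocks.

We may assume that

* **(A3)** $a(ab)=ab$ for all $a,b\in A$.

Indeed, replace $xy$ by the term $x(x(\cdots(xy)\cdots))$ with $|A|!$ occurrences of $x$. This preserves (A1) and (A2). It gives (A3) because the $|A|!$-th iterate of any map $A\to A$ equals its own square.

**Tops.** Let $D\subseteq A$ be nonempty and closed. The $\sigma$-blocks that meet $D$ form a finite subsemilattice of $A/\sigma$. Let $B$ be the product of all of them. The *top* of $D$ is $T=D\cap B$. It is nonempty and closed, the identities (A2) hold on it, and

$$
da\in T\quad\text{and}\quad ad\in T\qquad\text{for all } d\in D,\ a\in T. \tag{1}
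$$

**Full instances.** An instance $P$ is *full* if its constraints include

* a designated unary constraint $D_v$, the *domain* of $v$, for each variable $v$;
* a designated binary constraint $E_{vu}$ for each ordered pair of distinct variables $v,u$.

We write the tuples of $E_{vu}$ as pairs, with the value of $v$ first. Any instance can be made full by adding $D_v=A$ and $E_{vu}=A^2$.

When the domains are nonempty, $T_v$ denotes the top of $D_v$. A tuple $x$ indexed by a subset of $V$ is a *top tuple* if $x_v\in T_v$ at each of its coordinates.

**Top solutions.** The existence of a top solution can be decided in polynomial time. To see this, define

$$
\mu(a,b,c)=\begin{cases} c&\text{if } a=b,\\ a&\text{if } b=c,\\ m(a,b,c)&\text{otherwise.}\end{cases}
$$

This is a Mal'tsev operation on $A$, and it coincides with $m$ on each block. It therefore preserves the set of top tuples of each constraint. Delete all other tuples and run the Mal'tsev algorithm.

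**Subinstances.** For $X\subseteq V$, let $R|_X$ be the projection of a constraint $R$ onto $X\cap I(R)$. Let $P_X$ be the instance on $X$ whose constraints are the $R|_X$, for all $R$ whose scope meets $X$. Let $S_X$ be its set of solutions.

The set $S_X$ is closed, lies in $\prod_{v\in X}D_v$, and contains the restriction to $X$ of every solution of $P$. Also $S_{I(R)}\subseteq R$ for every constraint $R$.

Two tuples *agree* if they are equal wherever both are defined.

## 3. Stable instances

Let $P$ be a full instance. For $v\in V$ put

$$
W_v=\{v\}\cup\{u\ne v:\ \text{there is no } b\in D_v \text{ with } \{b\}\times D_u\subseteq E_{vu}\}.
$$

A *window* is a set that is either the scope of a constraint or one of the sets $W_v$.

**Definition.** $P$ is *stable* if its constraints are nonempty and, for every window $X$, every tuple of every constraint agrees with some member of $S_X$.

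In a stable instance, each tuple of a constraint $R$ belongs to $S_{I(R)}$, so its entries lie in the domains. Moreover, if $X$ is a window and $v\in X$, then every element of $D_v$ extends to a member of $S_X$. So does every pair in $E_{vu}$, for $u\in X\setminus\{v\}$.

**Theorem 2.** *If a stable instance has a solution, then it has a top solution.*

For the rest of this section, let $P$ be stable and let $s$ be a solution. For a tuple $x$ on $X$, write $sx$ for $(s_ux_u)_{u\in X}$. Call $x$ *$s$-fixed* if it is a top tuple and $sx=x$. By (1) and (A3),

$$
\text{if } x\in S_X \text{ is a top tuple, then } sx \text{ is an } s\text{-fixed member of } S_X. \tag{2}
$$

**Lemma 3 (exchange).** *Let $X$ be a window, let $v\in X$, and put $W=W_v$. Let $x\in S_X$ and $y\in S_W$ be $s$-fixed. Then there is an $s$-fixed $x'\in S_X$ such that*

* *$x'_v=y_v$;*
* *$x'_u=x_u$ for every $u\in X\setminus W$, and for every $u\in X\cap W$ with $x_u=y_u$.*

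*Proof.* **Step 1: collapse the coordinates outside $W$.** Let $u\in X\setminus W$. By the definition of $W$, some $b\in D_v$ satisfies $\{b\}\times D_u\subseteq E_{vu}$. In particular, $(b,s_u)$ and $(b,x_u)$ belong to $E_{vu}$. By stability there are $p,q\in S_X$ with

$$
p_v=q_v=b,\qquad p_u=s_u,\qquad q_u=x_u .
$$

For $w\in X$ and $a\in T_w$, define

$$
g_w(a)=m(s_wa,\ p_wa,\ q_wa).
$$

By (1), all three arguments of $m$ lie in $T_w$, so $g_w$ maps $T_w$ into itself. By (A2),

$$
g_v(a)=m(s_va,\,ba,\,ba)=s_va,\qquad g_u(a)=m(s_ua,\,s_ua,\,x_ua)=x_ua=x_u .
$$

The family $g=(g_w)_{w\in X}$ acts coordinatewise on top tuples indexed by subsets of $X$. Each constraint $R|_X$ of $P_X$ is closed and contains the restrictions of $s$, $p$ and $q$. Hence $g$ maps the top tuples of $R|_X$ into $R|_X$.

Construct one such family for each $u\in X\setminus W$, and let $h=(h_w)_{w\in X}$ be their composite in any order. If $X\subseteq W$, let $h$ be the identity. Then:

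* **(a)** $h$ maps the top tuples of each constraint $R|_X$ of $P_X$ to top tuples of $R|_X$;
* **(b)** $h_u$ is constant on $T_u$ for each $u\in X\setminus W$, since one of its factors is constant;
* **(c)** $h_v(x_v)=x_v$ and $h_v(y_v)=y_v$, since every factor of $h_v$ is $a\mapsto s_va$.

**Step 2: splice $y$ into $x$.** Let $z$ be the top tuple on $X$ that equals $y$ on $X\cap W$ and equals $x$ on $X\setminus W$. We claim that $h(z)\in S_X$.

Let $R$ be a constraint with $J=X\cap I(R)\neq\emptyset$. Since $y\in S_W$ and $R$ is nonempty, some $r\in R$ agrees with $y$. Put

$$
r'=r|_J\cdot x|_J\ \in\ R|_X .
$$

By (1), $r'$ is a top tuple. For $w\in J\cap W$, (A2) gives $r'_w=y_wx_w=y_w=z_w$. Thus $r'$ and $z|_J$ differ only outside $W$. By (b) we have $h(z)|_J=h(r')$, and this tuple lies in $R|_X$ by (a). The claim follows.

**Step 3: restore the other coordinates.** By (a), $h(x)\in S_X$. Therefore

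$$
t=m\bigl(x,\ h(x),\ h(z)\bigr)
$$

is a top tuple in $S_X$. By (c) and (A2), $t_v=m(x_v,x_v,y_v)=y_v$. At every $u$ with $z_u=x_u$,

$$
t_u=m\bigl(x_u,\,h_u(x_u),\,h_u(x_u)\bigr)=x_u .
$$

So $t$ has all the entries required in the lemma. Since $x$ and $y$ are $s$-fixed, multiplying by $s$ leaves those entries unchanged. By (2), we can take $x'=st$. ∎

*Proof of Theorem 2.* Let $X$ be a window, and multiply all the members of $S_X$ together, in any order and with any bracketing. For each $u\in X$, some factor has its $u$-entry in $T_u$, because $S_X$ projects onto $D_u$. By (1) the product is a top tuple. By (2) we can therefore choose an $s$-fixed tuple $x^X\in S_X$ for every window $X$.

Call a variable $u$ *settled* if the values $x^X_u$ are the same for all windows $X$ containing $u$. Suppose $v$ is not settled. Put $y=x^{W_v}$ and, for each window $X$ containing $v$, replace $x^X$ by the tuple that Lemma 3 produces from $x^X$ and $y$. Now $v$ is settled.

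Let $u$ be a variable that was settled before this replacement. Either $u\notin W_v$, or we had $x^X_u=y_u$ for every window $X$ containing $u$. In both cases Lemma 3 changes no value at $u$, so $u$ remains settled.

After at most $|V|$ rounds every variable is settled. The tuples $x^X$ are then the restrictions of a single top tuple $x\in A^V$. For each constraint $R$, the scope $I(R)$ is a window, so $x|_{I(R)}\in S_{I(R)}\subseteq R$. Thus $x$ is a top solution. ∎

## 4. The algorithm

The algorithm deletes tuples until the instance is stable and then looks for a top solution. For a constraint $R$ and a window $X$, put

$$
R^X=\{r\in R:\ r \text{ agrees with some member of } S_X\}.
$$

This set is closed, because $R$ and $S_X$ are closed. Replacing $R$ by $R^X$ loses no solution $s$, because $s|_{I(R)}$ agrees with $s|_X\in S_X$.

> **Solve$(P)$**, for a full instance $P$ of $\mathrm{CSP}(\mathbf A)$.
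>
> 1. If some constraint is empty, answer *no*. If every domain is a singleton, test the only candidate solution and answer accordingly.
> 2. Compute the current windows, and compute $R^X$ for every constraint $R$ and window $X$ as described below. If $R^X\ne R$ for some $R$ and $X$, replace $R$ by $R^X$ and return to step 1.
> 3. Use the Mal'tsev algorithm to test for a top solution. Answer *yes* if there is one, and *no* otherwise.

**Computing $R^X$.** If $X$ is the scope of a constraint $Q$, then $S_X\subseteq Q$. We list $S_X$ by testing the tuples of $Q$, and read off $R^X$.

Otherwise $X=W_v$ for some $v$. For each $r\in R$ and $b\in D_v$, form an instance $P_{v,b,r}$ from $P_X$ by shrinking its domains as follows:

* replace $D_v$ by $\{b\}$;
* for $u\in X\setminus\{v\}$, replace $D_u$ by $\{c\in D_u:(b,c)\in E_{vu}\}$;
* then, for $u\in X\cap I(R)$, intersect the domain of $u$ with $\{r_u\}$.

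The new domains are closed, so $P_{v,b,r}$ is a full instance of $\mathrm{CSP}(\mathbf A)$, and it is no larger than $P$. Its solutions are exactly the members of $S_X$ that agree with $r$ and have value $b$ at $v$. Hence $r\in R^X$ if and only if $P_{v,b,r}$ has a solution for some $b\in D_v$. We decide this by calling Solve$(P_{v,b,r})$.

*Proof of Theorem 1.* Making an instance full takes polynomial time. We show by induction on $k\le |A|$ that Solve is correct and runs in polynomial time on full instances whose domains have at most $k$ elements. For $k=1$, step 1 decides the instance.

Let $k\ge2$. Domains never grow during a run. In a recursive call on $P_{v,b,r}$, the domain of $v$ has at most one element. The domain of any other variable $u\in W_v$ is a proper subset of $D_u$, by the definition of $W_v$. So all domains in that call have at most $k-1$ elements, and the induction hypothesis applies.

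It follows that step 2 computes the sets $R^X$ correctly. Its replacements keep the constraints closed and preserve the set of solutions. If step 3 is reached, the current instance is stable. By Theorem 2, it then has a solution if and only if it has a top solution. Thus the answer is correct.

For the running time, let $N$ be the size of $P$. It bounds the number of variables, the number of constraints and the total number of tuples. Every execution of step 2 except possibly the last deletes a tuple, so there are at most $N$ executions. Each makes at most $|A|N^2$ recursive calls, on instances of size at most $N$. All other work is polynomial. The worst-case time $C_k(N)$ therefore satisfies

$$
C_k(N)\le |A|\,N^3\,C_{k-1}(N)+\mathrm{poly}(N),
$$

so it is polynomially bounded. Since $\mathbf A$ is fixed, taking $k=|A|$ proves the theorem. ∎
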